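\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Short Proof of Information Aggregation\\ with Costly Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the theorem of \citet{GM} that `$\kappa$ separability' characterizes information aggregation in a market where strategic traders can buy signals. The existing proof rests on the analysis of limiting beliefs in \citet{O}. We give a short, self-contained proof that follows one sequence of numbers, the expected loss of the price. In equilibrium this sequence converges to its infimum, because any past price can be restored. The infimum is zero, because $\kappa$ separability lets some trader improve on an inaccurate past price by a fixed amount. The argument needs no martingale convergence and works with or without discounting.
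\end{abstract}

\section{Introduction}

When do prices come to reflect what strategic traders know? For markets run by a scoring rule, \citet{O} proved that the price of a \emph{separable} security converges to its value in every Nash equilibrium. \citet{GM}, henceforth GM, let traders buy private signals as they trade. Their Theorem 1 identifies the right condition in this setting, \emph{$\kappa$ separability}: there is no belief at which the value is uncertain, all traders agree on its expectation, and nobody gains from a single purchase of information.

This paper gives a simpler proof of that theorem. GM establish sufficiency in four steps. They extend a lemma of Ostrovsky on the profit available at a given belief, import the two steps in which he passes to the limit of the martingale of beliefs, and end with a bound on total profits. The imported steps address the main difficulty. Separability promises that \emph{some} trader can profit at a given belief, but the belief may have changed by the time his turn arrives.

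We avoid the difficulty by letting the trader respond to one \emph{old} price and ignore everything announced since. If the price in period $m$ has expected loss at least $\varepsilon$, then by compactness some trader can use it to form a forecast that is better by $\delta>0$, net of signal costs (Lemma \ref{lem:improve}). This forecast remains available forever, and its expected loss never changes. In equilibrium, on the other hand, the expected loss of the price tends to its infimum and continuation payoffs tend to zero (Lemma \ref{lem:vanish}). If the infimum were positive, improving on a nearly best old price would earn at least $\delta/2$ at arbitrarily late dates, a contradiction. The convergence of beliefs therefore plays no role. The proof also covers the discount factor $\beta=1$, which GM's model allows but their final bound, of order $1/(1-\beta)$, does not.

For the converse we keep GM's equilibrium and shorten its verification. They work backwards through a deviation, deleting or advancing trades according to the sign of their profit. We bound every undiscounted partial sum of profits by the same number and then average.

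\subsection{Literature}

Two lines of work are relevant. The first concerns separable securities, which originate with \citet{DS}, in the market scoring rule of \citet{H}. The proofs of equilibrium aggregation for such securities that we know, including those of \citet{CRV} for several securities and of GM, follow \citet{O}. We retain two of his ideas: the deviation that trades once and then abstains, and the telescoping bound on the traders' combined continuation payoff. The idea of merging successive signals in the converse is GM's.

The second line uses expected accuracy to measure the progress of learning. Lemma \ref{lem:improve} is an improvement principle in the spirit of \citet{BF} and \citet{ADLO}, whose agents act once and improve on the actions they observe. \citet{A} and \citet{FNW} track expected error in conversations between truthful agents. Closest to our lemma is \citet{C}, building on \citet{GH}. They condition on the value of a single forecast and show, under a weak learning condition that resembles separability, that a forecast which neither party can improve is accurate. Their parties follow a protocol. What we add is that this kind of static argument suffices for forward-looking traders, who may bluff and buy hidden signals.

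Section \ref{sec:model} sets out the model, Section \ref{sec:main} states the results, and Section \ref{sec:end} discusses what the proof uses. All proofs are in the Appendix, and none relies on a result from the papers above.

\section{The Model}\label{sec:model}

\subsection{Preliminaries}

The model is that of GM. A state $\omega$ is drawn from a finite set $\Omega$ according to a common prior $\mu$. Each trader $i\in\{1,\dots,n\}$ learns the cell $\Pi_i(\omega)$ of his partition $\Pi_i$, and $\bigcap_i\Pi_i(\omega)=\{\omega\}$. We write $\Pi=(\Pi_1,\dots,\Pi_n)$ and use the word \emph{cell} for an element of any $\Pi_i$. If $p\in\Delta(\Omega)$ and $p(C)>0$, then $p_C$ denotes $p$ conditioned on $C$.

The security is a function $X:\Omega\to\mathbb{R}$, and announcements, or prices, lie in $\Y=[\min X,\max X]$. The scoring rule $s(y,x)$ is continuous and strictly proper: for each $p\in\Delta(\Omega)$, the unique maximizer of $y\mapsto E_p[s(y,X)]$ is $E_p[X]$.

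\subsection{Cost of Information}

A signal $\R$ specifies, for each state, a distribution $\R(\cdot|\omega)$ over realizations. Given the state and the chosen signal, the realization is independent of the past. Signals come from a set $\mathcal{E}$, and under the cost structure $\kappa=(K,c)$ the signal $\R$ costs $cK(\R)$, where $c>0$ and $K:\mathcal{E}\to[0,\infty]$. An uninformative signal $\R_0\in\mathcal{E}$ is free, and choosing it is called buying nothing. As in GM, the following assumption is needed only for the converse.

\begin{assumption}\label{ass:merge}
Take any belief, and any procedure that buys a signal $\R$ and then, after realization $\tau$, a signal $\R^\tau$. Some single signal $\R'$ induces the same distribution of posteriors and satisfies $K(\R')\le K(\R)+E[K(\R^\tau)]$.
\end{assumption}

\subsection{The Game}

The opening price is $y_0\in\Y$, and trader $i$ moves in periods $i,i+n,i+2n,\dots$. The mover in period $k$ privately chooses a signal $\R_k$, privately sees its realization, and publicly announces $y_k\in\Y$. He earns
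\[
\pi_k=s(y_k,X)-s(y_{k-1},X)-cK(\R_k).
\]
He can \emph{abstain}, and earn zero, by buying nothing and repeating $y_{k-1}$. A strategy makes these choices measurably, on the basis of the trader's cell, past prices, his own signals and private randomization.

Trader $i$'s payoff is $\sum_{j\ge0}\beta^{i+nj}\pi_{i+nj}$, where $0<\beta\le1$.\footnote{If $\beta=1$ and the series does not converge, we take the lower limit of its partial sums. Both proofs remain valid if instead one admits only profiles and deviations whose series converge almost surely.} In a Nash equilibrium, expected payoffs are well defined and no trader can raise his own by changing strategy. \emph{Information aggregates} if $y_k\to X$ in probability.

\subsection{$\kappa$ Separable Securities}

\begin{definition}\label{def:sep}
A belief $p\in\Delta(\Omega)$ is a \emph{witness} with value $v$ if:
\begin{itemize}
\item[(i)] $X(\omega)\ne v$ for some $\omega$ with $p(\omega)>0$;
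\item[(ii)] $E_{p_C}[X]=v$ for every cell $C$ with $p(C)>0$;
\item[(iii)] for every such cell and every $\R\in\mathcal{E}$,
\[
E_{p_C}\big[s(E_\gamma[X],X)-s(E_{p_C}[X],X)\big]\le cK(\R),
\]
where $\gamma$ is the random posterior obtained from $p_C$ by observing $\R$.
\end{itemize}
The security is \emph{$\kappa$ non-separable} if a witness exists, and \emph{$\kappa$ separable} otherwise.
\end{definition}

In GM's terms, (i) and (ii) say that $X$ is non-separable at $p$, and (iii) that there is no information acquisition at $p$.

\section{Main Result}\label{sec:main}

\begin{theorem}[GM, Theorem 1]\label{thm:main}
Fix $\Pi$, $\kappa$ and the scoring rule $s$.
\begin{itemize}
\item[(a)] If $X$ is $\kappa$ separable, then for every $\mu$, $y_0$ and $\beta\in(0,1]$, information aggregates in every Nash equilibrium.
\item[(b)] Let Assumption \ref{ass:merge} hold. If $X$ is $\kappa$ non-separable and the prior $\mu$ is any witness, then for every $y_0$ and $\beta\in(0,1]$, information fails to aggregate in some Nash equilibrium.
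\end{itemize}
\end{theorem}

As in GM's proof, the prior in (b) need not have full support. The equilibrium strategies in (b) do not depend on $s$, so they work for every scoring rule under which $\mu$ is a witness. GM's phrase ``for all $s$'' has to be read in this way, because condition (iii) involves $s$. The next example, which uses the security and partitions of their Example 1, shows that the unrestricted reading is false.

\begin{example}\label{ex}
Let $\Omega=\{1,2,3,4\}$, $X=(0,1,2,3)$, $\Pi_1=\{\{1,3\},\{2,4\}\}$ and $\Pi_2=\{\{1,4\},\{2,3\}\}$. Apart from $\R_0$, which has a single realization, there is one signal. It reveals the state and costs $3$. Let $s_\lambda(y,x)=-\lambda(x-y)^2$.
\end{example}

Assumption \ref{ass:merge} holds, and at belief $q$ the revealing signal is worth $\lambda\Var_q X$. Under $(\frac18,\frac38,\frac38,\frac18)$, every cell has mean $\frac32$ and variance at most $\frac94$. Hence $X$ is $\kappa$ non-separable for $s_1$. Now let $p$ and $v$ satisfy (i) and (ii), and put $w_j=p(j)(X(j)-v)$. These numbers sum to zero on each cell, so $w_1=w_2=-w_3=-w_4\ne0$, which forces $1<v<2$. The cell $\{1,4\}$ then has positive probability and variance $v(3-v)>2$, so (iii) fails for $s_2$. By part (a), every equilibrium under $s_2$ aggregates information, whatever the prior.

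\medskip

GM pair their theorem with the result that cheap information makes a generic security $\kappa$ separable. For completeness we include a short proof of this too. It needs a supply of informative signals, which GM leave implicit: if $\mathcal{E}=\{\R_0\}$, the security in Example \ref{ex} is $\kappa$ non-separable for every $c$.

\begin{proposition}[cf.\ GM, Proposition 1]\label{prop}
Suppose that at every belief under which $X$ is uncertain, some signal of finite cost changes the expectation of $X$ with positive probability.\footnote{It is enough that, for some small $\eta>0$, the binary signal that is `high' with probability $\frac12+\eta X(\omega)$ has finite cost.} If $X$ is one-to-one, then for every $\Pi$ it is $(K,c)$ separable for all sufficiently small $c>0$.
\end{proposition}

\section{Concluding Remarks}\label{sec:end}

The proof of aggregation uses two features of the market: payments telescope, and a trader can announce any price regardless of the current one. About information costs it uses only that they are non-negative and that buying nothing is free. In particular, Theorem \ref{thm:main} does not require GM's assumptions that $\mathcal{E}$ is compact and that $K$ is continuous, monotone under garbling and smooth near $\R_0$. Nor does an optimal signal have to exist. Taking $\mathcal{E}=\{\R_0\}$ in part (a) gives a short proof of Ostrovsky's aggregation theorem for the market scoring rule.

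\appendix

\section{Proofs}

\subsection{Notation}

Define the \emph{loss} of an announcement by
\[
L(y,\omega)=s(X(\omega),X(\omega))-s(y,X(\omega)).
\]
It is continuous and takes values in some interval $[0,M]$ with $M>0$. By strict properness at point masses, it vanishes exactly when $y=X(\omega)$. In this notation, $\pi_k=L(y_{k-1},\omega)-L(y_k,\omega)-cK(\R_k)$.

An \emph{action} $a=(\R,f)$ consists of a signal of finite cost and a measurable map $f$ from its realizations to $\Y$. We use the word \emph{risk} for expected loss plus expected cost, so the risk of $a$ in state $\omega$ is
\[
r_a(\omega)=cK(\R)+\int L(f(\tau),\omega)\,\R(d\tau|\omega).
\]
For a belief $q$, let $L(y,q)$ and $r_a(q)$ be the averages over $\omega$ under $q$, and let $\rho(q)=\inf_a r_a(q)$. For every $z\in\Y$,
\begin{equation}\label{eq:chain}
\rho(q)\le L(E_q[X],q)\le L(z,q).
\end{equation}
The best use of a signal is to announce the posterior mean, so the first inequality is tight exactly when no signal is worth more than its cost at $q$. The second is tight exactly when $z=E_q[X]$. Thus Definition \ref{def:sep} says that $p$ is a witness with value $z$ if and only if
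\begin{equation}\label{eq:witness}
L(z,p)>0\quad\text{and}\quad \rho(p_C)=L(z,p_C)\ \text{ for every cell $C$ with $p(C)>0$}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}(a)}

Fix a Nash equilibrium and put
\[
\ell_k=E[L(y_k,\omega)],\qquad \ell=\inf_{k\ge0}\ell_k,\qquad V_k=E\Big[\sum_{j\ge0}\beta^{nj}\pi_{k+nj}\Big].
\]
So $V_k$ is the ex ante continuation payoff of the mover in period $k$.\footnote{It is finite. Each trader's expected payoff is non-negative, since he could always abstain. By telescoping, the payoffs add up to at most $M-\sum_k\beta^k cK(\R_k)$ almost surely. Hence all payoffs and all costs are integrable.} He could follow his strategy before period $k$, make some other move with ex ante risk $r$ in period $k$, and abstain afterwards. This leaves earlier play unchanged, so equilibrium requires
\begin{equation}\label{eq:dev}
V_k\ge\ell_{k-1}-r .
\end{equation}

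\begin{lemma}\label{lem:improve}
Let $X$ be $\kappa$ separable. For every $\varepsilon>0$ there is $\delta>0$ such that, whenever $\ell_m\ge\varepsilon$, some trader has a move with risk at most $\ell_m-\delta$ at each of his turns after period $m$.
\end{lemma}

\begin{proof}
For each cell $C$ and action $a$, consider the continuous function
\[
g_{C,a}(p,z)=\sum_{\omega\in C}p(\omega)\big[L(z,\omega)-r_a(\omega)\big]
\]
on $\Delta(\Omega)\times\Y$. As there is no witness, \eqref{eq:chain} and \eqref{eq:witness} show that the open sets $\{g_{C,a}>0\}$ cover the compact set $Z=\{(p,z):L(z,p)\ge\varepsilon/2\}$. So there are $\theta>0$ and finitely many of these functions, say $N$, whose positive parts add up to at least $\theta$ on $Z$. Set $\delta=\theta\varepsilon/(2MN)$.

Suppose $\ell_m\ge\varepsilon$, and let $p^z$ be the conditional distribution of $\omega$ given $y_m=z$. Then
\[
\varepsilon\le E\big[L(y_m,p^{y_m})\big]\le\varepsilon/2+M\Pr\big[(p^{y_m},y_m)\in Z\big],
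\]
so this probability is at least $\varepsilon/(2M)$. One of the $N$ functions therefore satisfies $E[g_{C,a}^+(p^{y_m},y_m)]\ge\delta$. Let $B$ be the Borel set $\{z:g_{C,a}(p^z,z)>0\}$, and take a trader whose partition contains $C$. At any turn after period $m$ he can play $a$ if $\omega\in C$ and $y_m\in B$, and otherwise buy nothing and announce $y_m$. The new realization is independent of $y_m$ given $\omega$, so the risk of this move is
\[
\ell_m-E\Big[\mathbf{1}_{\{\omega\in C,\;y_m\in B\}}\big(L(y_m,\omega)-r_a(\omega)\big)\Big]
=\ell_m-E\big[g_{C,a}^+(p^{y_m},y_m)\big]\le\ell_m-\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:vanish}
As $k\to\infty$, $\ell_k\to\ell$ and $V_k\to0$.
\end{lemma}

\begin{proof}
Any past price can be announced for free, so \eqref{eq:dev} gives
\begin{equation}\label{eq:lower}
V_{k+1}\ge\ell_k-\min_{m\le k}\ell_m\ge0 .
\end{equation}
Let $\bar\ell_k=(1-\beta)\sum_{j\ge1}\beta^{j-1}\ell_{k+j}$ if $\beta<1$, and $\bar\ell_k=\limsup_j\ell_j$ if $\beta=1$. Adding all traders' payoffs after period $k$, dropping the costs and telescoping, we get\footnote{For $\beta<1$ the sum is at most $\sum_{j\ge1}\beta^{j-1}(\ell_{k+j-1}-\ell_{k+j})=\ell_k-\bar\ell_k$. For $\beta=1$ it is at most $\ell_k-E[\limsup_j L(y_j,\omega)]$, and Fatou's lemma applies because $L$ is bounded.}
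\begin{equation}\label{eq:upper}
V_{k+1}\le\sum_{j=1}^n\beta^{j-1}V_{k+j}\le\ell_k-\bar\ell_k .
\end{equation}
Comparing \eqref{eq:lower} and \eqref{eq:upper} yields $\ell\le\bar\ell_k\le\min_{m\le k}\ell_m$, so $\bar\ell_k\to\ell$. It follows that $\ell_k\to\ell$: this is immediate if $\beta=1$, and otherwise $0\le(1-\beta)(\ell_{k+1}-\ell)\le\bar\ell_k-\ell$. Finally, $0\le V_{k+1}\le\ell_k-\bar\ell_k\to0$.
\end{proof}

Suppose $\ell>0$. Take $\delta$ from Lemma \ref{lem:improve} with $\varepsilon=\ell$, and choose $m$ with $\ell_m\le\ell+\delta/2$. By \eqref{eq:dev}, some trader has
\[
V_k\ge\ell_{k-1}-(\ell_m-\delta)\ge\delta/2
\]
at all his turns $k>m$, contrary to Lemma \ref{lem:vanish}. Hence $\ell_k\to\ell=0$. For each $\eta>0$, the loss is bounded away from zero on the compact set $\{(y,\omega):|y-X(\omega)|\ge\eta\}$. Markov's inequality now gives $\Pr[\,|y_k-X|\ge\eta\,]\to0$. \qed

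\subsection{Proof of Theorem \ref{thm:main}(b)}

If a signal $\R$ takes the belief $q$ to the random posterior $\gamma$, then
\begin{equation}\label{eq:sub}
\rho(q)\le cK(\R)+E[\rho(\gamma)].
\end{equation}
To see this, fix $\eta>0$ and follow $\R$ by an action whose risk at $\gamma$ is at most $\rho(\gamma)+\eta$.\footnote{The choice is measurable if we take the first suitable action in a countable list whose risk vectors are dense in $\{r_a\}\subseteq\mathbb{R}^\Omega$.} By Assumption \ref{ass:merge}, one signal produces the same distribution of final posteriors at no greater expected cost. Buying it and announcing the posterior mean has risk at most $cK(\R)+E[\rho(\gamma)]+\eta$.

Let $\mu$ be a witness with value $v$. Consider the profile in which trader 1 buys nothing and announces $v$ in period 1, and everyone abstains in all later periods after every history. The price stays at $v$, so by (i) information does not aggregate.

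Let trader $i$ use any strategy against this profile. Write $z_0$ for the first price he faces, which is $y_0$ if $i=1$ and $v$ otherwise. Conforming would give him $\beta^iG$ in expectation, where $G=L(z_0,\mu)-L(v,\mu)$. Let $z_J$, $q_J$ and $D_J$ be his announcement, his posterior and his cumulative undiscounted spending at the end of his $J$th turn, with $q_0=\mu_{\Pi_i(\omega)}$. The others only copy him, so he learns nothing from them, and his first $J$ undiscounted profits add up to
\[
S_J=L(z_0,\omega)-L(z_J,\omega)-D_J .
\]
Applying \eqref{eq:witness}, then \eqref{eq:sub} at each of these turns, and then \eqref{eq:chain}, we find
\[
L(v,\mu)=E[\rho(q_0)]\le E[D_J+\rho(q_J)]\le E[D_J+L(z_J,\omega)].
\]
That is, $E[S_J]\le G$ for every $J$. If $\beta<1$, his payoff is $\beta^i$ times the weighted average $(1-\beta^n)\sum_{J\ge1}\beta^{n(J-1)}S_J$, so its expectation is at most $\beta^iG$. If $\beta=1$, his payoff is $\liminf_J S_J$. Its expectation is at most $G$, by Fatou's lemma for the bounded losses and monotone convergence for $D_J$. No deviation is profitable. \qed

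\subsection{Proof of Proposition \ref{prop}}

Let $d>0$ be a lower bound on the distance between distinct values of $X$, and let $Q$ be the compact set of beliefs $q$ with $\Var_qX\ge d^2/4$. Let $U_c$ be the set of beliefs at which, with marginal cost $c$, some action has $r_a(q)<L(E_q[X],q)$. These sets are open and grow as $c$ falls. By the hypothesis on signals and strict properness, they cover $Q$. Hence $Q\subseteq U_c$ for all small $c$.

Fix such a $c$, and suppose that $p$ and $v$ satisfy (i) and (ii). Then the support of $p$ has at least two states, while at most one state has $|X(\omega)-v|<d/2$. Any two states are distinguished by some trader, so there is a cell $C$ with $p(C)>0$ on which $|X-v|\ge d/2$. Since $E_{p_C}[X]=v$, we have $p_C\in Q\subseteq U_c$, and (iii) fails. So there is no witness. \qed

\end{document}
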